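\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\Ent}{\mathsf{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\begin{document}

\title{\textbf{The Asymptotic Length\\ of Functional PIR Codes}}
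\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{functional $k$-PIR code} of dimension $s$ is a binary matrix with $s$ rows in which every vector
of length $s$ is the sum of each of $k$ pairwise disjoint sets of columns. Let $FP(s,k)$ be the
least possible number of columns. Zhang, Etzion, and Yaakobi bounded the limit of $FP(s,k)/s$
from below by about $k/\log(ek)$, and from above by $(k-1)/\log k$ when $k$ is a power of two.
We close this gap asymptotically by proving that
$$
\lim_{s\to\infty}\frac{FP(s,k)}{s}=\frac{k}{\log k+\log e-o(1)}
$$
as $k$ tends to infinity through all integers. The codes which attain this value are shorter than
any functional batch code with the same parameters. A simpler construction improves the
earlier upper bound for every power of two $k\ge 8$, and the Golay code gives an improvement for $k=5,6$.
We also strengthen the lower bound for every $k\ge5$.
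\end{abstract}

\section{Introduction}

\subsection{General Background}

PIR codes were introduced by Fazeli, Vardy, and Yaakobi~\cite{FVY} in order to run private information
retrieval protocols on a coded database. In such a code each information symbol can be computed from $k$
disjoint sets of servers. In the batch codes of Ishai et al.~\cite{IKOS} the $k$ sets may be asked for
different symbols. Zhang, Etzion, and Yaakobi~\cite{ZEY} defined the \emph{functional} versions of both families,
in which a request is an arbitrary linear combination of the information symbols.

Much of the later work concerns a number of requests which is exponential in the dimension.
The conjecture of~\cite{ZEY} that the simplex code is an optimal functional batch code was studied
in~\cite{YY,HKRS} and was recently settled in~\cite{Z,EZ}. Array codes were considered in~\cite{NY},
general finite fields in~\cite{KRS}, small recovery sets in~\cite{OHRS}, and asymptotic bounds in~\cite{Tars}.
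This paper returns to the first problem of~\cite{ZEY}, the length of binary functional PIR codes
for fixed $k$ and large dimension. To our knowledge, the bounds of~\cite{ZEY} are still the best published ones for this problem.

\subsection{Description of the Problem}

Logarithms are to base 2, $H$ is the binary entropy function, and $[n]=\{1,\dots,n\}$.
Let $\bG$ be a matrix whose columns $\bg_1,\dots,\bg_n$ belong to a finite vector space over $\F_2$.
For $R\subseteq[n]$ put $\bG(R)=\sum_{j\in R}\bg_j$, and call $R$ a \emph{recovery set} for the vector $\bG(R)$.
A binary $s\times n$ matrix is a \emph{functional $k$-PIR code} of dimension $s$ and length $n$ if every request $\bv\in\F_2^s$ has $k$
pairwise disjoint recovery sets. It is a \emph{functional $k$-batch code} if any $k$ requests, not
necessarily equal, have pairwise disjoint recovery sets. The least lengths are denoted by $FP(s,k)$ and $FB(s,k)$, respectively.
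The zero request is served by empty sets. We allow zero columns, since they can be deleted.

The function $FP(s,k)$ is nondecreasing in $s$ (delete a row) and subadditive in $s$ (take a direct sum).
Hence we can define $\lambda(k)$ and $\gamma(k)$ by
$$
\lambda(k)=\lim_{s\to\infty}\frac{FP(s,k)}{s}=\frac{k}{\log k+\gamma(k)}~.
$$
Thus $\lambda(k)$ is the optimal storage overhead, and a larger $\gamma(k)$ means shorter codes.

\subsection{Basic Results}

The following lemma collects the known facts to which we refer.

\begin{lemma}[\cite{ZEY}]
\label{lem:known}
$~$
\begin{enumerate}
\item $FP(s,1)=s$ and $FP(s,k_1+k_2)\le FP(s,k_1)+FP(s,k_2)$.
\item If $k$ is even, then $FP(s,k)=FP(s,k-1)+1$.
\item $FP(rt,2^r-2p)\le(2^r-p-1)t+2^r-2p-1$ for $0\le p<2^{r-2}$. In particular, $FP(rt,2^r)\le(2^r-1)(t+1)$.
\item $\lambda(k)\ge 1/H(1/k)$ for even $k\ge4$, and $\lambda(3)=\lambda(4)=3/2$.
\item $FP(s,k)\le FB(s,k)$ and $\lim_{s\to\infty}FB(s,k)/s\ge k/\log(k+1)$.
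\end{enumerate}
\end{lemma}

To compare these bounds, define for $x\ge2$
\begin{equation}
\label{eq:psi}
\psi(x)=xH(1/x)=\log x+(x-1)\log\frac{x}{x-1}~,\qquad\text{so that}\qquad 0<\log(ex)-\psi(x)=O(1/x).
\end{equation}
Lemma~\ref{lem:known}(4) gives $\gamma(k)<\log e\approx1.4427$ for even $k$. The construction in Lemma~\ref{lem:known}(3) gives
$\gamma(2^r)\ge r/(2^r-1)$, which tends to zero. Functional batch codes cannot narrow this gap. Indeed, for even $k$,
by Lemma~\ref{lem:known}(5) the inequality $FP(s,k)\le FB(s,k-1)+1$ never yields a bound on $\lambda(k)$ below $(k-1)/\log k$.

All our constructions first produce a weaker object, which serves only some of the requests and only up to fixed errors.

\begin{definition}
A \emph{$k$-seed} of length $n$ and size $|\cV|$ consists of a matrix $\bG$ with $n$ columns, vectors $\ba_1,\dots,\ba_k$
called \emph{offsets}, and a set of vectors $\cV$ with the following property. For every $\bv\in\cV$ there are pairwise disjoint sets
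$R_1,\dots,R_k\subseteq[n]$ such that $\bG(R_i)=\bv+\ba_i$ for all $i$.
\end{definition}

\begin{lemma}
\label{lem:seed}
If there is a $k$-seed of length $n$ and size $|\cV|\ge2$, then for every $s\ge1$,
$$
FP(s,k)\le n\left\lceil\frac{s}{\log|\cV|}\right\rceil+k+k\lceil\log(s+1)\rceil~.
$$
In particular, $\lambda(k)\le n/\log|\cV|$.
\end{lemma}

\begin{IEEEproof}
Let $t=\lceil s/\log|\cV|\rceil$. Take the direct sum of $t$ copies of $\bG$ and append the $k$ columns $(\ba_i,\dots,\ba_i)$, $i\in[k]$.
Each of the $T=|\cV|^t\ge2^s$ vectors of $\cV^t$ now has $k$ disjoint recovery sets.

Under a uniformly random linear map into $\F_2^s$, the expected number of ordered pairs from $\cV^t$ with the same image is at most
$T+T^22^{-s}\le T^22^{1-s}$. By the Cauchy--Schwarz inequality, some linear map takes at least $2^{s-1}$ values on $\cV^t$.
Apply it to all the columns. The set $Y\subseteq\F_2^s$ of requests which do not have $k$ disjoint recovery sets then has density at most $1/2$.

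We finish with the greedy argument used for linear covering codes~\cite{CHLL}. If $k$ copies of a column $\bg$ are appended, then the new exceptional
set is contained in $Y\cap(Y+\bg)$. The average density of this intersection, over all $\bg$, is the square of the density of $Y$.
After $j=\lceil\log(s+1)\rceil$ best choices the density is at most $2^{-2^j}<2^{-s}$, so no exceptional request is left.
\end{IEEEproof}

\subsection{Our Contribution and Outline}

The main result is that $\log e$ is the correct constant.

\begin{theorem}
\label{thm:main}
For every $0<\varepsilon<1$ there are constants $k_0$ and $c$ such that, for all $k\ge k_0$ and all $s\ge2$,
$$
\frac{ks}{\log(ek)}\le FP(s,k)\le\frac{ks}{\log(ek)-\varepsilon}+ck\log s~.
$$
In particular, $\lim_{k\to\infty}\gamma(k)=\log e$.
\end{theorem}

Together with Lemma~\ref{lem:known}(5), this shows that for every large $k$ functional PIR codes need a strictly smaller storage overhead than functional batch codes.

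The threshold $k_0$ given by the proof is very large, so Section~\ref{sec:blowup} first treats small values of~$k$.
We prove there that $\lambda(k)\le k/\log(2k-4)$ for all powers of two $k\ge8$, and that $\lambda(6)<1.813$.
The upper bound of Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
Section~\ref{sec:lower} contains an entropy inequality which implies the lower bound of Theorem~\ref{thm:main}
and shows that $\lambda(k)>1/H(1/k)$ for every $k\ge3$. It ends with a numerical comparison.
Open problems are listed in Section~\ref{sec:conclusion}.

\section{Constructions for a Small Number of Requests}
\label{sec:blowup}

\subsection{Replacing columns by blocks}

The matrix in the next construction has the form used in the $q^m$-concatenating constructions of covering codes, see~\cite{DGMP}.
The idea of obtaining disjoint recovery sets by translation inside a block comes from~\cite{ZEY}.

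\begin{construction}
\label{con:blowup}
Let $\bG$ have columns $\bg_1,\dots,\bg_N$. Let $E$ and $U$ be finite vector spaces over $\F_2$, and let $B_1,\dots,B_N:E\to U$ be linear maps.
The new matrix has $N|E|$ columns, indexed by $[N]\times E$. The column with index $(j,x)$ is $(\bg_j,B_jx)$.
\end{construction}

\begin{lemma}
\label{lem:blowup}
Let $R\subseteq[N]$, let $\bu\in U$, and let $A:E\to U$ be linear. Suppose that
\begin{enumerate}
\item[(a)] $\bu=\sum_{j\in R}B_jx_j$ for some $x_j\in E$, and
\item[(b)] $A=\sum_{j\in R}B_jC_j$ for some invertible linear maps $C_j:E\to E$.
\end{enumerate}
Then $R\times E$ can be partitioned into sets $R^{(y)}$, $y\in E$, where $R^{(y)}$ is a recovery set for $(\bG(R),\bu+Ay)$ in Construction~\ref{con:blowup}.
\end{lemma}

\begin{IEEEproof}
Take $R^{(y)}=\{(j,x_j+C_jy):j\in R\}$. Its columns have the stated sum. The sets form a partition because each map $y\mapsto x_j+C_jy$ is a bijection of $E$.
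\end{IEEEproof}

\begin{example}
Let $N=1$, $\bg_1=\bzero$, $E=U=\F_2^r$, and let $B_1$ and $A$ be the identity. After the zero column is deleted, this is a $2^r$-seed
of length $2^r-1$ and size $2^r$. The first step in the proof of Lemma~\ref{lem:seed} turns it into the code of~\cite{ZEY} for $k=2^r$.
There, every recovery set takes one column from every block. We gain by letting the choice of the blocks carry information as well.
\end{example}

\begin{theorem}
\label{thm:lift}
If $K$ is even and $Q\ge4$ is a power of two, then $\gamma(KQ)\ge\gamma(K)+\log(1-1/Q)$.
\end{theorem}

\begin{IEEEproof}
Fix $s$. Append to a shortest functional $(K-1)$-PIR code of dimension $s$ the sum of its columns. By Lemma~\ref{lem:known}(2) the length becomes $n=FP(s,K)$.
Since $K-1$ is odd, the complement of $K-1$ disjoint recovery sets for a request is again a recovery set for it. So each request has $K$ recovery sets which partition $[n]$.

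Let $\bG$ be the direct sum of $t$ copies of this code, where $t$ is large, and let $N=tn$. For a request in $\F_2^{ts}$, merge the partitions of the copies one copy at a time,
matching the current sets in increasing order of size with the new sets in decreasing order of size. The sizes then never differ by more than $n$.
For each request we thus fix $K$ disjoint recovery sets, each of size at least $w=\lceil N/K\rceil-n$.

Let $m$ be the largest integer with $4KQ^m\le(Q-1)^{w-1}$. Apply Construction~\ref{con:blowup} with $E=\F_Q$, $U=\F_Q^m$, and $B_jx=x\bb_j$,
where $\bb_1,\dots,\bb_N\in U$ are independent and uniform. Let $R$ be a set of size at least $w$.
\begin{itemize}
\item By a union bound over the nonzero linear forms on $U$, the vectors $\bb_j$, $j\in R$, fail to span $U$ over $\F_Q$ with probability at most $Q^{m-w}\le1/(4K)$.
If they span $U$, then (a) holds for every $\bu$.
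\item Consider the vectors $(c_j)_{j\in R}$ over $\F_Q$ which have no zero entry and whose first entry is~1. Any two of them are linearly independent,
so the events $\sum_{j\in R}c_j\bb_j=\bzero$ are pairwise independent. The expected number of these events which occur is at least $(Q-1)^{w-1}Q^{-m}\ge4K$.
By Chebyshev's inequality, the probability that none occurs is at most $1/(4K)$. If one occurs, then (b) holds with $A=0$.
\end{itemize}
Hence there is a choice of the $\bb_j$ such that, for at least half of the requests, all $K$ recovery sets have both properties.
Lemma~\ref{lem:blowup} gives a $KQ$-seed with zero offsets, of length $NQ$ and size at least $2^{ts-1}Q^m$. Applying Lemma~\ref{lem:seed} and letting $t\to\infty$, we obtain
$$
\frac{KQ}{\lambda(KQ)}\ge\frac{Ks}{n}+\log(Q-1)~.
$$
As $s\to\infty$ this becomes $\log(KQ)+\gamma(KQ)\ge\log K+\gamma(K)+\log(Q-1)$.
\end{IEEEproof}

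\begin{corollary}
\label{cor:powers}
If $k\ge8$ is a power of two, then $\displaystyle\lambda(k)\le\frac{k}{\log(2k-4)}<\frac{k-1}{\log k}$.
\end{corollary}

\begin{IEEEproof}
Since $\lambda(2)=1$, we have $\gamma(2)=1$. Theorem~\ref{thm:lift} with $K=2$ and $Q=k/2$ gives $\gamma(k)\ge\log(2-4/k)$.
The strict inequality follows from $\log(2-4/k)\ge\log\frac32>\frac37\ge\frac{\log k}{k-1}$.
\end{IEEEproof}

\subsection{Permuting the recovery sets}

The order of the recovery sets can also carry information. This is useful when $k$ is too small for Theorem~\ref{thm:lift}.

\begin{lemma}
\label{lem:order}
Let $k$ be even and let $\bG$ have $n$ columns. Suppose that for every $\bv$ in a nonempty set $\cV$ there is a partition of $[n]$ into $k$ nonempty recovery sets for $\bv$. Then
$$
\lambda(k)\le\frac{n}{\log|\cV|+\frac{1}{k-1}\log k!}~.
$$
\end{lemma}

\begin{IEEEproof}
Take the direct sum of $t$ copies of $\bG$, and place under it a uniformly random binary $m\times tn$ matrix $\bW$, where $m=\lfloor\frac{t}{k-1}\log k!\rfloor$.
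Fix $\bv\in\cV^t$, and let $P_{l,1},\dots,P_{l,k}$ be the corresponding partition of the $l$-th copy. For a sequence $\tau=(\tau_1,\dots,\tau_t)$ of permutations of $[k]$,
let $X_i(\tau)$ be the indicator vector of $\bigcup_lP_{l,\tau_l(i)}$, and put
$$
\Psi(\tau)=(\bW X_1(\tau),\dots,\bW X_{k-1}(\tau))~.
$$

We estimate the probability that $\Psi(\tau)=\Psi(\tau')$ when $\tau$, $\tau'$, and $\bW$ are independent and uniform.
Suppose that the group generated by the permutations $\tau_l^{-1}\tau'_l$ has $c$ orbits on $[k]$. The sum of the vectors $X_i(\tau)+X_i(\tau')$ over $i\in I$
vanishes exactly when $I$ is a union of orbits. So these $k$ vectors have rank $k-c$. They sum to zero, so the first $k-1$ of them have the same rank.
Given $\tau$ and $\tau'$, the probability is therefore $2^{-m(k-c)}$.

At most $(k-c+1)!$ permutations preserve every cell of a given partition of $[k]$ into $c$ cells. Moreover, $k!/(k-c+1)!$ is the product of the $c-1$ largest of the $k-1$ numbers $2,\dots,k$.
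So the given partition is the partition into orbits with probability at most
$$
\left(\frac{(k-c+1)!}{k!}\right)^t\le(k!)^{-t(c-1)/(k-1)}\le2^{-m(c-1)}~.
$$
There are at most $k^k$ partitions, and hence $\Pr[\Psi(\tau)=\Psi(\tau')]\le k^k2^{-m(k-1)}$.

For each $\bW$, the size of the image of $\Psi$ is at least the reciprocal of the collision probability given~$\bW$. By Jensen's inequality, its expected size is at least $k^{-k}2^{m(k-1)}$.
Choose $\ba_1,\dots,\ba_{k-1}\in\F_2^m$ independently and uniformly. For each $\bu\in\F_2^m$, with probability at least $k^{-k}$ there is a $\tau$ such that $\bW X_i(\tau)=\bu+\ba_i$ for all $i<k$.
Since $k-1$ is odd, we then have $\bW X_k(\tau)=\bu+\ba_k$, where $\ba_k=\bW\mathbf{1}+\sum_{i<k}\ba_i$ and $\mathbf{1}$ is the all-one vector.

Averaging over $(\bv,\bu)$, we find a $k$-seed with offsets $(\bzero,\ba_i)$, of length $tn$ and size at least $k^{-k}|\cV|^t2^m$. Apply Lemma~\ref{lem:seed} and let $t\to\infty$.
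\end{IEEEproof}

\begin{corollary}
\label{cor:golay}
$\displaystyle\lambda(5)=\lambda(6)\le\frac{23}{\log1771+\frac15\log720}<1.813$.
\end{corollary}

\begin{IEEEproof}
Let $\bG$ be a parity check matrix of the $[23,12,7]$ Golay code. The $\binom{23}{3}=1771$ triples $T$ have distinct sums $\bG(T)$.
The supports of the codewords of weight 7 form a Steiner system $S(4,7,23)$~\cite{MS}. So the supports which contain $T$ split the other 20 coordinates into five sets of size four,
each with sum $\bG(T)$. These five sets and $T$ form the partition required in Lemma~\ref{lem:order}.
\end{IEEEproof}

\section{An Asymptotically Optimal Construction}
\label{sec:main}

We now apply Construction~\ref{con:blowup} with $N=Kw$ blocks, where $K$ is large. For each request the blocks are divided into $K$ classes of size $w$, and each class supplies $|E|$ recovery sets.
There are about $(eK)^w$ possible classes. To reach the constant $\log e$, the choice of a class must contribute almost $w\log(eK)$ bits to the request, and all $K$ classes must contribute the same bits.
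We first find a suitable family of divisions, which has no linear structure. We then design the maps $B_j$ to fit this family.

\subsection{Separating families of colorings}

A coloring $\pi:[Kw]\to[K]$ is \emph{balanced} if each of its \emph{classes} $\pi^{-1}(a)$, $a\in[K]$, has size $w$.

\begin{definition}
A family $\cF$ of balanced colorings is \emph{$d$-separating} if, for any two distinct $\pi,\sigma\in\cF$, every class $R$ of $\pi$, and every $j\in R$,
the coloring $\sigma$ takes at least $d+1$ values on $R\setminus\{j\}$.
\end{definition}

The next lemma is a statement of the Sperner capacity type studied by Gargano, K\"orner, and Vaccaro~\cite{GKV93,GKV94}.
It is their insight that many separation conditions can be met together at the price of only one. We give a direct proof of the form needed here.

\begin{lemma}
\label{lem:separating}
Let $1\le d\le K-2$ and $\eta>0$. There are arbitrarily large $w$ for which there is a $d$-separating family $\cF$ of balanced colorings $[Kw]\to[K]$ with
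$$
\log|\cF|\ge w\,(\psi(K-d)-\eta)~.
$$
\end{lemma}

\begin{IEEEproof}
Let $\cS$ be the set of $d$-subsets of $[K]$, let $D=|\cS|$, and let $b$ be a large integer. Let $T_i$ be the number of ordered $i$-tuples of pairwise disjoint $b$-subsets of $[Kb]$.
Number the $d$-tuples by the elements of $\mathbb{Z}_{T_d}$. For a balanced coloring $f:[Kb]\to[K]$ and $S\in\cS$, let $\phi_S(f)\in\mathbb{Z}_{T_d}$ be the number assigned to the tuple $(f^{-1}(a))_{a\in S}$.

\emph{Step 1: short colorings.}
Call two balanced colorings $f,f'$ of $[Kb]$ \emph{close} if there are $S\in\cS$ and $a\notin S$ such that
$$
\phi_S(f)=\phi_S(f')\qquad\text{and}\qquad|f^{-1}(a)\setminus f'^{-1}(a)|\le1~.
$$
This relation is reflexive and symmetric. Given $f$, there are at most $DK$ choices for $(S,a)$, at most $Kb^2$ choices for $f'^{-1}(a)$, and at most $T_K/T_{d+1}$ choices for the remaining classes of $f'$.
There are $T_K$ balanced colorings in all. So a maximal set $\cB$ in which no two distinct colorings are close satisfies
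\begin{equation}
\label{eq:B}
|\cB|\ge\frac{T_{d+1}}{DK^2b^2}=\frac{T_d}{DK^2b^2}\binom{(K-d)b}{b}~.
\end{equation}

\emph{Step 2: arrays of short colorings.}
Let $\Lambda=[L]^{\cS}$ be a box of dimension $D$, and let $\be_S$, $S\in\cS$, be the unit vectors. An array $\pi=(\pi_z)_{z\in\Lambda}$ with entries in $\cB$ is a balanced
coloring of $\Lambda\times[Kb]$. Identify this set with $[Kw]$, where $w=bL^D$. For $z\in[L+1]^{\cS}$ define
$$
\Phi_z(\pi)=\sum_{S\in\cS:\;z-\be_S\in\Lambda}\phi_S(\pi_{z-\be_S})\in\mathbb{Z}_{T_d}~.
$$
Let $\cF$ be a largest set of arrays on which every $\Phi_z$ is constant. Then $|\cF|\ge|\cB|^{L^D}/T_d^{(L+1)^D}$, that is,
$$
\frac{\log|\cF|}{w}\ge\frac{\log|\cB|-(1+1/L)^D\log T_d}{b}~.
$$
As $b\to\infty$ we have $\frac1b\log\binom{(K-d)b}{b}\to\psi(K-d)$. By~\eqref{eq:B} we can therefore fix $b$ so that the right hand side exceeds $\psi(K-d)-\eta$ for all large $L$.

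\emph{Step 3: separation.}
Let $\pi,\sigma\in\cF$ be distinct, let $R=\pi^{-1}(a)$, and suppose that $\sigma$ takes at most $d$ values on $R\setminus\{j\}$. Choose $S\in\cS$ with $a\notin S$ such that
these values lie in $S\cup\{a\}$. Among the points $z\in\Lambda$ with $\pi_z\ne\sigma_z$, take one whose coordinate $z_S$ is largest.

Consider the equality $\Phi_{z+\be_S}(\pi)=\Phi_{z+\be_S}(\sigma)$. A term indexed by $S'\ne S$ is evaluated at the point $z+\be_S-\be_{S'}$, whose $S$-coordinate is $z_S+1$.
The two arrays agree at such a point, so these terms cancel. It follows that $\phi_S(\pi_z)=\phi_S(\sigma_z)$.

Thus $\pi_z$ and $\sigma_z$ have the same class for each color in $S$, and $\sigma_z$ takes no value of $S$ on $\pi_z^{-1}(a)$.
By the choice of $S$, it takes the value $a$ on all but at most one element of $\pi_z^{-1}(a)$. So $\pi_z$ and $\sigma_z$ are distinct members of $\cB$ which are close, a contradiction.
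\end{IEEEproof}

\subsection{From colorings to a seed}

In the following construction, recovering a request from one class amounts to solving a linear system over $\F_q$ with $d$ more equations than unknowns.
Each coloring $\pi$ is given its own group of $d+1$ equations, which are proportional on every class of $\pi$.
If the request vanishes on this group, then the $d$ surplus equations disappear for all $K$ classes at once.
This happens with probability $q^{-d-1}$, so $q^{d+1}$ colorings serve a constant fraction of the requests.
Separation keeps the groups of all the other colorings at full rank.
Vandermonde rows whose evaluation points vary with the coordinate also appear in the array codes of Ye and Barg~\cite{YB}.

\begin{construction}
\label{con:main}
Let $N=Kw$, and let $q>2K(w+1)$ and $Q>N$ be powers of two. Let $\cF$ be a $d$-separating family of exactly $M=q^{d+1}$ balanced colorings $[N]\to[K]$.
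Note that this forces $w\ge d+2$. Choose distinct nonzero elements $\alpha_1,\dots,\alpha_K\in\F_q$ and distinct nonzero elements $\beta_1,\dots,\beta_N\in\F_Q$.

Form a matrix $\bB=[\bB_1|\cdots|\bB_N]$ over $\F_q$, where the $M$ columns of $\bB_j$ are indexed by the pairs $(j,\sigma)$, $\sigma\in\cF$.
It has $m=wM+d$ rows, arranged in three bands.
\begin{itemize}
\item The \emph{top band} has $(d+1)M$ rows, indexed by $(\sigma,h)$ with $\sigma\in\cF$ and $0\le h\le d$. For every $j\in[N]$, row $(\sigma,h)$ has the entry $\alpha_{\sigma(j)}^h$ in column $(j,\sigma)$.
Its other entries are zero. The rows $(\sigma,0),\dots,(\sigma,d)$ form the \emph{group of $\sigma$}.
\item The \emph{middle band} has $(w-d-2)M+d$ rows.
\item The \emph{bottom band} has $M$ rows.
\end{itemize}
The entries of the last two bands are independent and uniform in $\F_q$. Apply Construction~\ref{con:blowup} with $E=\F_q^M\times\F_Q$, $U=\F_q^m\times\F_Q^w$, and
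$$
B_j(\bx,\xi)=\big(\bB_j\bx,\;\xi\,(1,\beta_j,\dots,\beta_j^{w-1})\big)~.
$$
All the $\bg_j$ are zero and are omitted, so the columns of the resulting matrix lie in $U$.
\end{construction}

\begin{theorem}
\label{thm:seed}
For some choice of the random entries, Construction~\ref{con:main} gives a $k$-seed with $k=Kq^MQ$, of length $wk$ and size at least $\frac13q^d(k/K)^w$.
\end{theorem}

\begin{IEEEproof}
We have $|E|=k/K$, so the length is $N|E|=wk$. Also $|U|=q^d(k/K)^w$.

\emph{Step 1: good colorings.}
Let $R$ be a class of $\pi\in\cF$, and let $\bB_R$ consist of the matrices $\bB_j$, $j\in R$. Delete the $d$ rows $(\pi,1),\dots,(\pi,d)$ from $\bB_R$.
This leaves a square matrix $\bP$ of order $wM$. For $j\in R$, delete from $\bP$ the bottom band and the columns of $\bB_j$.
This leaves a square matrix $\bP_j$ of order $(w-1)M$. Call $\pi$ \emph{good} if, for each of its $K$ classes, these $w+1$ matrices are all invertible.

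The rows of $\bP_j$ which come from the top band are linearly independent. Indeed, different groups are supported on disjoint sets of columns.
The group of $\pi$ has been reduced to one nonzero row. For $\sigma\ne\pi$, the elements $\alpha_{\sigma(i)}$, $i\in R\setminus\{j\}$, take at least $d+1$ values,
so the group of $\sigma$ contains an invertible Vandermonde matrix of order $d+1$. The same rows are then independent in $\bP$ too.

If independent rows are completed to a square matrix by uniformly random rows, then the result is singular with probability at most $\sum_{i\ge1}q^{-i}=1/(q-1)$.
So each $\pi$ is good with probability at least $1-K(w+1)/(q-1)\ge1/2$. Fix the random entries so that at least $M/2$ colorings are good.

\emph{Step 2: recovery.}
Let $U_\pi$ be the set of vectors in $U$ whose $d+1$ coordinates in the group of $\pi$ are zero. Define $A:E\to U$ by
$$
A(\by,\xi)=\big((\bzero,\by),\;(0,\dots,0,\xi)\big)~,
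$$
where $\by$ occupies the bottom band. Let $\pi$ be good, let $R=\pi^{-1}(a)$, and let $\bu\in U_\pi$.
We verify (a) and (b) of Lemma~\ref{lem:blowup}, treating the two components of $U$ separately.

In $\bB_R$, row $(\pi,h)$ equals $\alpha_a^h$ times row $(\pi,0)$. So if $\bu'\in\F_q^m$ vanishes on the group of $\pi$, then in the system $\bB_R\bx=\bu'$ the $d$ deleted
equations follow from equation $(\pi,0)$. Since $\bP$ is invertible, the system has a unique solution. This proves (a) for the first component.
It also applies to $\bu'=(\bzero,\by)$, whose solution has the form $(C'_j\by)_{j\in R}$ with linear maps $C'_j:\F_q^M\to\F_q^M$.
If $C'_j\by=\bzero$ for some $j$, then the rest of the solution lies in the kernel of $\bP_j$. The whole solution is then zero, and so is $\by$.
Thus every $C'_j$ is invertible.

For the second component, the vectors $(1,\beta_j,\dots,\beta_j^{w-1})$, $j\in R$, form a basis of $\F_Q^w$, which proves~(a). Let $c_j$ be the coefficients of $(0,\dots,0,1)$ in this basis.
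If one of them were zero, then the first $w-1$ coordinates would give an invertible homogeneous Vandermonde system for the others, and all would be zero.
Hence every $c_j$ is nonzero, and (b) holds with $C_j(\by,\xi)=(C'_j\by,c_j\xi)$.

Apply Lemma~\ref{lem:blowup} to the $K$ classes of $\pi$. We obtain $k$ pairwise disjoint sets, indexed by $(a,y)\in[K]\times E$, where the set with index $(a,y)$ has sum $\bu+Ay$.
The offsets $Ay$ depend neither on $\bu$ nor on~$\pi$. So we have a $k$-seed in which $\cV$ is the union of the spaces $U_\pi$ over all good $\pi$.

\emph{Step 3: size.}
For a uniform $\bu\in U$, the events $\bu\in U_\pi$ concern disjoint sets of coordinates. They are independent, and each has probability $q^{-d-1}=1/M$. Therefore
$$
\frac{|\cV|}{|U|}\ge1-\left(1-\frac1M\right)^{M/2}\ge1-e^{-1/2}>\frac13~,
$$
as required.
\end{IEEEproof}

\begin{corollary}
\label{cor:seed}
For every $K\ge4$ there are integers $w_K,r_K$ and a number $\varepsilon_K$, with $\varepsilon_K\to0$ as $K\to\infty$, such that the following holds.
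If $k=K2^r$ with $r\ge r_K$, then there is a $k$-seed of length $w_Kk$ with
$$
\log|\cV|\ge w_K\,(\log(ek)-\varepsilon_K)~.
$$
\end{corollary}

\begin{IEEEproof}
Take a family $\cF$ from Lemma~\ref{lem:separating} with $d=\lfloor\sqrt K\rfloor$ and $\eta=1/K$. Let $q$ be the largest power of two with $q^{d+1}\le|\cF|$. Then
$$
\log q\ge\frac{w}{d+1}\Big(\psi(K-d)-\frac1K\Big)-1~.
$$
Since $\psi(K-d)\ge2$, this bound grows linearly with $w$. So we can choose $w=w_K\ge K(d+2)$ for which $q>2K(w+1)$. Keep exactly $M=q^{d+1}$ of the colorings.
As $Q$ runs over the powers of two larger than $Kw$, the number $k=Kq^MQ$ runs over all $K2^r$ with $r$ large enough. By Theorem~\ref{thm:seed},
$$
\frac{\log|\cV|}{w}\ge\log\frac kK+\frac{d\log q-2}{w}\ge\log\frac kK+\frac{d}{d+1}\psi(K-d)-\frac2K~.
$$
The claim holds with $\varepsilon_K=\log(eK)-\frac{d}{d+1}\psi(K-d)+\frac2K$, which is $O(\log K/\sqrt K)$ by~\eqref{eq:psi}.
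\end{IEEEproof}

\subsection{An arbitrary number of requests}

A general $k$ is split into its leading binary digits, to which Corollary~\ref{cor:seed} applies, and a small remainder, for which the codes of~\cite{ZEY} are good enough.

\begin{IEEEproof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix an integer $K_0\ge4$ such that
\begin{equation}
\label{eq:K0}
\frac{2(\log K_0+5)}{K_0}<\frac\varepsilon2\qquad\text{and}\qquad\varepsilon_K+\log\Big(1+\frac1K\Big)\le\frac\varepsilon2\quad\text{for all }K\ge K_0~.
\end{equation}
Given a large $k$, define $r$ by $K_02^r\le k<K_02^{r+1}$, and write $k=K2^r+k'$ with $0\le k'<2^r$. Put $\ell=\log(ek)$, so that $r<\ell<r+\log K_0+3$.

Since $K_0\le K<2K_0$, only finitely many values of $K$ occur. Hence $w_K$ is bounded in terms of $\varepsilon$, and $r\ge r_K$ once $k$ is large.
By~\eqref{eq:K0} we have $\log(eK2^r)-\varepsilon_K\ge\ell-\varepsilon/2$. Corollary~\ref{cor:seed} and Lemma~\ref{lem:seed} give
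\begin{equation}
\label{eq:bulk}
FP(s,K2^r)\le\frac{K2^rs}{\ell-\varepsilon/2}+k\big(w_K+1+\lceil\log(s+1)\rceil\big)~.
\end{equation}

Write $k'$ as a sum of distinct powers $2^i$, $0\le i<r$. For $i\le r/2$ use the trivial bound $FP(s,2^i)\le2^is$. For $r/2<i<r$, Lemma~\ref{lem:known}(3) gives
$$
FP(s,2^i)\le2^i\Big(\frac si+2\Big)\le2^i\Big(\frac s\ell+\frac{2(\ell-i)s}{r^2}+2\Big)~.
$$
Note that $\sum_{i=0}^{r-1}2^i(\ell-i)\le2^r(\ell-r+2)\le k(\log K_0+5)/K_0$. By Lemma~\ref{lem:known}(1), with $FP(s,0)=0$,
\begin{equation}
\label{eq:rest}
FP(s,k')\le\frac{k's}{\ell}+2k'+s\left(2\sqrt k+\frac{2(\log K_0+5)}{K_0}\cdot\frac{k}{r^2}\right)
\le\frac{k's}{\ell}+2k+\frac{\varepsilon ks}{2\ell^2}~.
\end{equation}
The last inequality holds for all large $k$, by~\eqref{eq:K0} and since $r/\ell\to1$. Finally, add~\eqref{eq:bulk} and~\eqref{eq:rest}, and use
$$
\frac{1}{\ell-\varepsilon/2}+\frac{\varepsilon}{2\ell^2}\le\frac1{\ell-\varepsilon}~.
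$$
For $s\ge2$ the remaining terms are at most $ck\log s$, where $c$ depends only on $\varepsilon$.
\end{IEEEproof}

\section{A Lower Bound on the Length of Functional PIR Codes}
\label{sec:lower}

Two separate lower bounds are proved in~\cite{ZEY}. One counts small recovery sets. The other, for $k=3,4$, reconstructs the request by a majority vote.
Adding the same random noise to three recovery sets gives an inequality which interpolates between them.

\begin{theorem}
\label{thm:lower}
For all $k\ge3$, $s\ge1$, and $0\le\delta\le1/2$,
$$
\frac{s}{FP(s,k)}\le H\Big(\delta+\frac{1-2\delta}{k}\Big)-\frac13H(\delta)~.
$$
\end{theorem}

\begin{IEEEproof}
Let $\bG$ be a functional $k$-PIR code of dimension $s$ and length $n$, and fix $k$ disjoint recovery sets for each request.
Let $V$ be uniform in $\F_2^s$, and let $X_1,X_2,X_3\in\F_2^n$ be the indicator vectors of the three smallest of its sets. Their total weight is at most $3n/k$.
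Let $Y\in\F_2^n$ be independent of $V$, with independent entries which equal 1 with probability $\delta$. Put $Z_i=X_i+Y$, and write $\Ent$ for Shannon entropy.

The $X_i$ have disjoint supports, so $Y$ is the coordinatewise majority of $Z_1,Z_2,Z_3$. Also $V=\bG(Z_1+Y)$. Thus $(Z_1,Z_2,Z_3)$ and $(V,Y)$ determine each other.
Moreover, the three vectors $\bG Z_i$ are all equal to $V'=V+\bG Y$, which is uniform in $\F_2^s$. Hence
$$
s+nH(\delta)=\Ent(Z_1,Z_2,Z_3)\le\Ent(V')+\sum_{i=1}^3\Ent(Z_i\mid V')=\sum_{i=1}^3\Ent(Z_i)-2s~.
$$
Averaged over the $3n$ entries of $Z_1,Z_2,Z_3$, the probability that an entry equals 1 is at most $p=\delta+(1-2\delta)/k\le1/2$.
Since $H$ is concave and increases on $[0,1/2]$, we have $\sum_i\Ent(Z_i)\le3nH(p)$. So $3s\le n(3H(p)-H(\delta))$.
\end{IEEEproof}

The choice $\delta=1/2$ gives the tight bound $\lambda(3)\ge3/2$. The choice $\delta=0$ gives $FP(s,k)\ge ks/\psi(k)\ge ks/\log(ek)$,
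which completes the proof of Theorem~\ref{thm:main}. A suitable positive $\delta$ is always better than $\delta=0$.

\begin{corollary}
\label{cor:lower}
For every $k\ge3$,
$$
\frac1{\lambda(k)}\le H\Big(\frac1k\Big)-\frac13\log\Big(1+(k-1)^{-3(k-2)/k}\Big)~.
$$
\end{corollary}

\begin{IEEEproof}
Let $x=(k-1)^{-3(k-2)/k}$ and $\delta=x/(1+x)\le1/2$. The tangent to $H$ at $1/k$ has slope $\log(k-1)$, so
$H(\delta+(1-2\delta)/k)\le H(1/k)-\frac\delta3\log x$. Now apply Theorem~\ref{thm:lower} and the identity $H(\delta)+\delta\log x=\log(1+x)$.
\end{IEEEproof}

Table~\ref{tab:bounds} compares the old and new bounds. By Lemma~\ref{lem:known}(2), each column also applies to $k-1$.
The new lower bounds come from Theorem~\ref{thm:lower} with $\delta=0.07$ for $k=6$ and $\delta=0.016$ for $k=8$, and from Corollary~\ref{cor:lower} otherwise.
The new upper bounds come from Corollaries~\ref{cor:powers} and~\ref{cor:golay}. For $k=24$, Corollary~\ref{cor:golay} is combined with Theorem~\ref{thm:lift} for $K=6$ and $Q=4$.

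\begin{table}[!h]
\centering
\caption{Bounds on $\lambda(k)=\lim_{s\to\infty}FP(s,k)/s$, rounded outward}
\label{tab:bounds}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$k$ & 6 & 8 & 16 & 24 & 32\\\hline
lower bound of~\cite{ZEY}, Lemma~\ref{lem:known}(4) & 1.538 & 1.839 & 2.964 & 4.001 & 4.984\\\hline
new lower bound & 1.597 & 1.862 & 2.968 & 4.003 & 4.985\\\hline
new upper bound & 1.813 & 2.232 & 3.329 & 4.903 & 5.418\\\hline
upper bound of~\cite{ZEY}, Lemma~\ref{lem:known}(3) & 2 & 2.334 & 3.75 & 5.4 & 6.2\\\hline
\end{tabular}
\end{table}

\section{Conclusions and Open Problems}
\label{sec:conclusion}

The optimal storage overhead of functional $k$-PIR codes is $k/(\log k+\log e-o(1))$. So the counting bound $1/H(1/k)$ has the correct second-order term,
although it is not attained for any $k\ge3$. The overhead $(2^r-1)/r$ of the construction in~\cite{ZEY} for $k=2^r$ is optimal exactly when $r\le2$.
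The following questions are not resolved here.

\begin{enumerate}
\item The exact value of $\lambda(k)$ is unknown for every $k\ge5$. The first case is $1.597<\lambda(6)<1.813$.
\item How fast does $\log e-\gamma(k)$ tend to zero? It is at least of order $1/k$ by the counting bound, while Construction~\ref{con:main} gives only a very slow decay.
\item Our upper bounds use random choices. Can they be attained by explicit codes whose recovery sets can be found efficiently?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{CHLL}
G. Cohen, I. Honkala, S. Litsyn, and A. Lobstein, \emph{Covering Codes}. North-Holland, 1997.

\bibitem{DGMP}
A. A. Davydov, M. Giulietti, S. Marcugini, and F. Pambianco, ``Linear nonbinary covering codes and saturating sets in projective spaces,'' arXiv:0904.3835, 2009.

\bibitem{EZ}
I. B. Essayag and A. L. Zabokritskiy (Yohananov), ``The functional batch conjecture and its extension to all finite fields,'' arXiv:2611.34382, 2026.

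\bibitem{FVY}
A. Fazeli, A. Vardy, and E. Yaakobi, ``PIR with low storage overhead: Coding instead of replication,'' arXiv:1505.06241, 2015.

\bibitem{GKV93}
L. Gargano, J. K\"orner, and U. Vaccaro, ``Sperner capacities,'' \emph{Graphs Combin.}, vol.~9, 1993.

\bibitem{GKV94}
L. Gargano, J. K\"orner, and U. Vaccaro, ``Capacities: From information theory to extremal set theory,'' \emph{J. Combin. Theory Ser. A}, vol.~68, 1994.

\bibitem{HKRS}
H. D. L. Hollmann, K. Khathuria, A.-E. Riet, and V. Skachek, ``On some batch code properties of the simplex code,'' \emph{Des. Codes Cryptogr.}, vol.~91, 2023.

\bibitem{IKOS}
Y. Ishai, E. Kushilevitz, R. Ostrovsky, and A. Sahai, ``Batch codes and their applications,'' in \emph{Proc. 36th ACM Symp. Theory of Computing}, 2004.

\bibitem{KRS}
A. B. K{\i}l{\i}\c{c}, A. Ravagnani, and F. Salizzoni, ``The length of functional batch and PIR codes,'' arXiv:2508.02586, 2025.

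\bibitem{MS}
F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{NY}
M. Nassar and E. Yaakobi, ``Array codes for functional PIR and batch codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~2, 2022.

\bibitem{OHRS}
K. Oksner, H. D. L. Hollmann, A.-E. Riet, and V. Skachek, ``On the minimum length of functional batch codes with small recovery sets,'' arXiv:2601.12302, 2026.

\bibitem{Tars}
T. Tars, ``Asymptotic bounds on the length of functional batch and PIR codes,'' Bachelor's thesis, University of Tartu, 2025.

\bibitem{YB}
M. Ye and A. Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017.

\bibitem{YY}
L. Yohananov and E. Yaakobi, ``Almost optimal construction of functional batch codes using extended simplex codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~10, 2022.

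\bibitem{Z}
A. L. Zabokritskiy (Yohananov), ``A proof of the Balister--Gy\H{o}ri--Schelp conjecture on perfect matchings with prescribed differences,'' arXiv:2611.32557, 2026.

\bibitem{ZEY}
Y. Zhang, T. Etzion, and E. Yaakobi, ``Bounds on the length of functional PIR and batch codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~8, 2020; arXiv:1901.01605.

\end{thebibliography}

\end{document}
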